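# The continuum disordered pinning model in infinite volume, and universality uniformly in the volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna, Sun and Zygouras proved that a weakly disordered pinning model of length $NT$, with $T$ fixed and return exponent $\alpha\in(\frac12,1)$, converges to a continuum model $Q_T$. We construct the infinite-volume model $Q_\infty$, whose existence they left open, and prove that the convergence is uniform over all system sizes. For sizes much larger than $N$ it is also uniform over boundary conditions. This holds at every value of the parameters, including the critical point, and the only assumption on the disorder is a central limit theorem. The same method proves their conjecture for $\alpha<\frac12$, in the whole weak disorder phase.

## 1. Introduction

### 1.1 Setting

Let $0<\alpha<1$. Let $\tau$ be a renewal process started at $0$, with law $\mathrm P$ and step distribution
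$$K(n)=L(n)n^{-1-\alpha}>0,\qquad \sum_{n\ge1}K(n)=1,\tag{1}$$
where $L$ is slowly varying. Put
$$u(n)=\mathrm P(n\in\tau),\qquad a_N=\frac{N^\alpha}{L(N)},\qquad C_\alpha=\frac{\alpha\sin\pi\alpha}{\pi}.$$

An *environment* is a sequence $w=(w_n)_{n\ge1}$ of positive numbers. It may depend on $N$. When it is random, we write $\mathbb P,\mathbb E$ for its law and expectation. For $A=\{n_0<\dots<n_k\}\subset\mathbb N_0$ set
$$\Pi(A)=\prod_{i=1}^kK(n_i-n_{i-1})\,w_{n_i},\qquad Z(i,j)=\sum_{\min A=i,\ \max A=j}\Pi(A).$$
The pinning model of length $M$ chooses a set $A$ with $\min A=0$ and $\max A=M$ with probability $\Pi(A)/Z(0,M)$. Let $P_{N,M}$ be the law of $A/N$.

A *boundary condition* at $M\ge1$ is a nonzero function $b:\{M,M+1,\dots\}\to[0,\infty)$ with $\sum_d K(d)b(d)<\infty$. It gives the set $A\cup\{d\}$, where $0\in A\subset[0,M)$ and $d\ge M$, a probability proportional to $\Pi(A)K(d-\max A)b(d)$. Let $P^b_{N,M}$ be the law of this set divided by $N$. The pinned model is the case $b=\mathbf 1_{\{M\}}$. The free model is the case $b(M)=w_M$ and $b(d)=1$ for $d>M$.

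These are laws on the compact space $\mathcal C$ of closed subsets of $[0,\infty)$ containing $0$, with the Fell–Matheron topology. We metrize $\mathcal C$ by the Hausdorff distance between the sets $\arctan(X)\cup\{\pi/2\}$. The associated Wasserstein-1 distance $D$ metrizes weak convergence.

Call $(\alpha,\hat\beta,\hat h)$ *admissible* if $\hat h\in\mathbb R$ and either $\hat\beta=0$, or $\hat\beta>0$ and $\alpha>\frac12$. Put
$$\beta_N=\hat\beta\sqrt N/a_N,\qquad h_N=\hat h/a_N .$$

### 1.2 Previous results

Let $\alpha>\frac12$ and $w_n=e^{\beta_N\omega_n+h_N}/\mathbb E e^{\beta_N\omega_1}$, where the $\omega_n$ are i.i.d., centred, of unit variance, and have some finite exponential moments. The main theorem of Caravenna, Sun and Zygouras [CSZ, Theorem 1.3] states that, under a Hölder condition on $u$, for each **fixed** $T<\infty$,
$$P_{N,\lfloor NT\rfloor}\Longrightarrow Q_T .$$
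The random law $Q_T$, a function of a Brownian motion $W$, is the continuum disordered pinning model. Section 1.4 of [CSZ] leaves two questions:

* to prove that $Q_T$ converges in distribution as $T\to\infty$;
* to prove that, for $\alpha<\frac12$ and small fixed disorder strength, the scaling limit is that of the homogeneous model.

Caravenna, Toninelli and Torri [CTT] proved that the weak-coupling and infinite-volume limits commute *for the free energy*, under an additional concentration assumption. They also obtained the asymptotics of the critical curve. Gomez [Go], building on work of Faugère and Lacoin, proved the fixed-$T$ theorem for heavy-tailed disorder, with Lévy noise in the limit.

Thermodynamic limits of a fixed discrete model are studied in [Gi, Chapter 7] and [La1]. Mourrat [Mo] proved that $\sum_nZ(0,n)<\infty$ strictly inside the discrete delocalized phase. Lacoin [La1] proved weak disorder for $\alpha<\frac12$ at small disorder strength. He remarked that the method of [CY] could give the scaling limit of the free model at $\hat h=0$.

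I know of no earlier answer to either question above, and of no path-level convergence to the continuum model when $M/N\to\infty$.

### 1.3 New results

For admissible parameters, let $z(s,t)$ be the continuum point-to-point partition function and $Q_T$ the continuum law, with $Q_0=\delta_{\{0\}}$. Both are recalled in Section 2. Put
$$\chi_t=\int_0^tz(0,x)\,dx,\qquad \chi=\chi_\infty .$$

**Theorem 1 (infinite volume).** *Fix admissible parameters.*

*(a) Almost surely there is a law $Q_\infty$ on $\mathcal C$ such that, for every $t$, the law of $X\cap[0,t]$ under $Q_T$ converges in total variation, as $T\to\infty$, to its law under $Q_\infty$. The map $T\mapsto Q_T$ is weakly continuous on $[0,\infty]$.*

*(b) Almost surely the following alternative holds. If $\chi=\infty$, then $Q_\infty$ is carried by unbounded sets. If $\chi<\infty$, then*
$$Q_\infty=\chi^{-1}\int_0^\infty z(0,t)\,Q_t\,dt,$$
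*which is carried by compact sets.*

*(c) Let $\hat\beta>0$, and define the localization threshold*
$$\hat h_c=\inf\{\hat h:\ \liminf_{t\to\infty} t^{-1}\log\chi_t>0\text{ a.s.}\}.$$
*Then $0\le\hat h_c<\infty$. Almost surely $\chi<\infty$ if $\hat h<\hat h_c$, and $\chi=\infty$ if $\hat h>\hat h_c$.*

Fix any sequence $R_N\to\infty$ and define
$$\Delta_N=\sup_{M\ge0}D\big(P_{N,M},Q_{M/N}\big)+\sup_{M\ge R_NN}\ \sup_b\ D\big(P^b_{N,M},Q_\infty\big).$$

**Theorem 2 (main theorem).** *Let $\frac12<\alpha<1$, $\hat\beta>0$, $\hat h\in\mathbb R$, and let $K$ satisfy (1). For each $N$ let $(w^{(N)}_n)_{n\ge1}$ be i.i.d. positive random variables such that*
$$\frac{a_N}{N}\sum_{n=1}^N\big(w^{(N)}_n-1\big)\Longrightarrow\mathcal N(\hat h,\hat\beta^2).\tag{2}$$
*Then the environments can be coupled with $W$ so that $\Delta_N\to0$ almost surely.*

In particular, $P_{N,M_N}\Rightarrow Q_T$ whenever $M_N/N\to T\in[0,\infty]$, however fast $M_N$ grows. Also, if $\mu_N$ is any limit point of $P_{N,M}$ as $M\to\infty$, then $D(\mu_N,Q_\infty)\le\Delta_N$. So the two limits commute at the level of path measures.

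The weights of [CSZ] satisfy (2) by Lyapunov's theorem. Their theorem is therefore the case $M=\lfloor NT\rfloor$, now without the Hölder condition on $u$. Condition (2) also holds for $w_n=e^{h_N}(1+\beta_N\omega_n)$ when $\omega_n$ is centred, bounded below and of unit variance. In general it does not require $w_n$ to have any finite moment.

For the last theorem, let $(v_n)$ be i.i.d., positive, of mean one and independent of $N$. *Weak disorder* means that the martingale $Y_n=\mathrm E\prod_{i\in\tau\cap[1,n]}v_i$ has a limit $Y_\infty$ that is not almost surely zero.

**Theorem 3 (irrelevant disorder).** *Let $K$ satisfy (1), assume weak disorder, and let $w_n=v_ne^{h_N}$ with $\hat h\in\mathbb R$. Let $Q_T$ be the deterministic laws with parameters $(\alpha,0,\hat h)$. Then $\Delta_N\to0$ in probability.*

Take $v_n=e^{\beta\omega_n}/\mathbb Ee^{\beta\omega_1}$. For $\alpha<\frac12$ and small $\beta$, the martingale is bounded in $L^2$ [La1], so weak disorder holds. Thus Theorem 3 contains the conjecture of [CSZ].

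The main new tool is a deterministic statement, Theorem 4. It shows that convergence of the weights $\Pi(A)$ on bounded macroscopic windows already forces $\Delta_N\to0$, whatever the environment does further away. This is why we can treat $\hat h=\hat h_c$ without deciding which alternative of Theorem 1(b) holds there. That question remains open.

## 2. Known facts

We use two facts valid for every $K$ satisfying (1).

**(F1)** One has $u(n)\sim C_\alpha n^{\alpha-1}/L(n)$ [Do]. Given $n\in\tau$, the set $(\tau\cap[0,n])/n$ converges in law to a limit depending only on $\alpha$, the stable bridge [CSZ, Proposition A.8].

We also use Potter's bounds and the uniform convergence theorem for regularly varying functions [BGT], and the Dirichlet integral
$$\int_{0=t_0<t_1<\dots<t_k<R}\ \prod_{i=1}^k(t_i-t_{i-1})^{\theta-1}\,dt=\frac{(\Gamma(\theta)R^\theta)^k}{\Gamma(k\theta+1)},\qquad\theta>0.\tag{3}$$

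We need the disordered results of [CSZ] only for one *reference model*:
$$\sum_nK(n)s^n=1-(1-s)^\alpha,\qquad w_n=e^{\beta_N\omega_n-\beta_N^2/2+h_N},\qquad\omega_n\text{ i.i.d. }\mathcal N(0,1).$$
Here $u(n+1)/u(n)=(n+\alpha)/(n+1)$. Hence $|u(n+\ell)/u(n)-1|\le\ell/n$, which is the Hölder condition of [CSZ]. Also $K(n+1)/K(n)=(n-\alpha)/(n+1)$ is increasing, so $K$ is log-convex.

For admissible parameters, the reference environments can be coupled with $W$ so that the following hold almost surely.

**(F2)** For all $R$, $\max_{n\le RN}|w_n-1|\to0$. Locally uniformly in $0\le s\le t$,
$$\frac{Z(\lfloor Ns\rfloor,\lfloor Nt\rfloor)}{u(\lfloor Nt\rfloor-\lfloor Ns\rfloor)}\longrightarrow\mathbf Z(s,t).$$
The function $\mathbf Z$ is continuous and strictly positive, and its law is translation invariant. The variable $\mathbf Z(s,t)$ depends only on the increments of $W$ in $[s,t]$.

**(F3)** For every $T<\infty$, $P_{N,\lfloor NT\rfloor}\to Q_T$. The law $Q_T$ is determined by $\mathbf Z$ and is carried by $\{\max X=T\}$.

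We set $z(s,t)=C_\alpha(t-s)^{\alpha-1}\mathbf Z(s,t)$.

For $\hat\beta>0$, (F2) is [CSZ, Theorems 2.1 and 2.4], together with Borel–Cantelli for the first assertion.

For $\hat\beta=0$, (F2) is elementary. We have
$$Z(0,n)=e^{h_N}\sum_{k\ge0}(e^{h_N}-1)^k\sum_{j_0+\dots+j_k=n,\ j_i\ge1}\ \prod_iu(j_i).$$
Some $j_i$ is at least $n/(k+1)$. By (3), the $k$-th term divided by $u(n)$ is therefore at most $C^{k+1}(n/N)^{k\alpha}/\Gamma(k\alpha+1)$ in absolute value. Riemann sums give locally uniform convergence to
$$\mathbf Z(s,t)=\Gamma(\alpha)\sum_{k\ge0}\frac{(\hat hC_\alpha\Gamma(\alpha)(t-s)^\alpha)^k}{\Gamma((k+1)\alpha)}.$$
This is positive, because Cauchy–Schwarz in the discrete model gives $\mathbf Z_{\hat h}\mathbf Z_{-\hat h}\ge1$.

Fact (F3) is proved in [CSZ, Section 3] by a deterministic argument from (F1) and (F2). The endpoints of the gaps straddling finitely many given times have a density with respect to the pure bridge, and up to a factor $1+o(1)$ this density is a quotient of products of the ratios in (F2). So the exceptional event does not depend on $T$, and the case $\hat\beta=0$ is included.

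Now decompose the reference model at the gap straddling $\lfloor Nt\rfloor$ and let $N\to\infty$. For $0<t<T<\infty$, the law of $X\cap[0,t]$ under $Q_T$ is
$$\int_0^tz(0,x)\varphi_{t,T}(x)\,Q_x\,dx,\qquad\text{where}\quad\varphi_{t,T}(x)=\int_t^T(y-x)^{-1-\alpha}\frac{z(y,T)}{z(0,T)}\,dy.\tag{4}$$
Indeed, tested against a continuous function, the terms of the Riemann sum converge by (F2) and (F3). They are bounded by a multiple of $x^{\alpha-1}(y-x)^{-1-\alpha}(T-y)^{\alpha-1}$, which is integrable on $0<x<t<y<T$. Taking total masses gives the renewal identity of [CSZ]:
$$z(0,T)=\int_0^t\!\int_t^Tz(0,x)(y-x)^{-1-\alpha}z(y,T)\,dy\,dx.\tag{5}$$

## 3. Proof of Theorem 1(a)

**Monotonicity.** Consider the reference model of length $M$. Adding a point $n$ between consecutive points $i<j$ multiplies the weight by $w_nK(n-i)K(j-n)/K(j-i)$. By log-convexity, this factor increases when $i$ or $j$ moves towards $n$. This is the FKG lattice condition, so increasing events are positively correlated. (This fact is known; see [La2, Proposition 3.2].)

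For $0<i<j<M$, positive correlation of the events $\{i\in A\}$ and $\{j\in A\}$ reads
$$Z(i,j)Z(0,M)\ge Z(i,M)Z(0,j).$$
By (F2), it follows that for each $y>0$,
$$T\mapsto z(y,T)/z(0,T)\quad\text{is nonincreasing on }(y,\infty).\tag{6}$$

**The limit $T\to\infty$.** Fix $t$, and let $\|\cdot\|$ be the norm of $L^1([0,t],z(0,x)dx)$. Then $\|\varphi_{t,T}\|=1$. For $t<R<T$, split the integral defining $\varphi_{t,T}$ as $p_T+q_T$, where $p_T$ comes from $y\le R$ and $q_T$ from $y>R$.

By (6), $p_T$ is nonincreasing in $T$, so it converges in norm.

Put $1+\delta=(1-t/R)^{-1-\alpha}$. Then $q_T(0)\le q_T(x)\le(1+\delta)q_T(0)$ on $[0,t]$. The weighted average of $q_T$ is $\bar q_T=(1-\|p_T\|)/\chi_t$, which converges. Moreover
$$\|q_T-\bar q_T\|\le\delta\, q_T(0)\chi_t\le\delta .$$
Hence $\limsup_{T,T'\to\infty}\|\varphi_{t,T}-\varphi_{t,T'}\|\le2\delta$. Letting $R\to\infty$ shows that $\varphi_{t,T}$ converges in norm to a function $\varphi_{t,\infty}$. Like each $\varphi_{t,T}$, it is nondecreasing.

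By (4), the laws of $X\cap[0,t]$ converge in total variation. The limits for $t\in\mathbb N$ are consistent, so they define a law $Q_\infty$ on $\mathcal C$. The distance between $X$ and $X\cap[0,t]$ is at most $\pi/2-\arctan t$. Therefore $Q_T\to Q_\infty$ weakly.

**Continuity at finite $T$.** Continuity at $0$ is clear. Let $T'\to T>0$ and fix $t\in(0,T)$. Apply Scheffé's lemma to the probability densities
$$z(0,x)(y-x)^{-1-\alpha}\frac{z(y,T')}{z(0,T')}\,\mathbf 1_{\{0<x<t<y<T'\}}.$$
It shows that the laws (4) converge in total variation. Under $Q_{T'}$, the set $X$ is within distance $\max(T-t,|T'-T|)$ of $(X\cap[0,t])\cup\{T\}$. Letting $t\uparrow T$ finishes the proof. ∎

## 4. A deterministic theorem

Let $\mathcal K$ be the space of compact subsets of $[0,\infty)$ containing $0$, with the Hausdorff metric. It is locally compact. The sets $\{\max X\le R\}$ are compact, and on them the topologies of $\mathcal K$ and $\mathcal C$ agree. The environment $w^{(N)}$ defines a Radon measure on $\mathcal K$:
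$$\Lambda_N=\frac1{a_N}\sum_{A\text{ finite},\ \min A=0}\Pi(A)\,\delta_{A/N}.$$

**Theorem 4.** *Let $K$ satisfy (1), and let $w^{(N)}$ be arbitrary deterministic environments. Let $\zeta:(0,\infty)\to(0,\infty)$ be continuous and integrable near $0$. Let $(Q_T)_{T\in[0,\infty]}$ be a weakly continuous family of laws on $\mathcal C$, with $Q_T(\max X=T)=1$ for finite $T$. Suppose that*
$$\Lambda_N\longrightarrow\Lambda:=\int_0^\infty\zeta(t)\,Q_t\,dt\quad\text{vaguely on }\mathcal K.\tag{7}$$
*Then $\Delta_N\to0$. If moreover $\int_0^\infty\zeta<\infty$, then $Q_\infty=\Lambda/\int_0^\infty\zeta$.*

The statement and its proof are unchanged if $N$ runs through a subsequence. In this section $\chi_t=\int_0^t\zeta$ and $\chi=\chi_\infty$. We put
$$k_y(x)=(1-x/y)^{-1-\alpha}\quad(0\le x<y),\qquad k_\infty=1.$$
For $y\le y'$, the ratio $k_y/k_{y'}$ is nondecreasing on $[0,y)$.

The idea is to cut the system at a site $m$ and regard everything beyond $m$ as an unknown boundary weight. The difficulty is that this weight could concentrate just to the right of $m$. A maximal inequality provides a site where it does not. The hypothesis $\alpha<1$ is used here.

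**Lemma 5 (a good cut).** *Assume (7). Along some subsequence, consider $P^{b_N}_{N,M_N}$ with $M_N/N\to T\in(0,\infty]$, where $b_N$ is the pinned condition if $T<\infty$. Let $0<r<r'<T$ with $r'\le2r$.*

*Along a further subsequence there are integers $m_N\in(rN,r'N]$ with $m_N/N\to s$, and a probability measure $\rho(dx)=\psi(x)\zeta(x)dx$ on $[0,s)$, such that:*

1. *the law of $X\cap[0,m_N/N]$ converges to $\int Q_x\,\rho(dx)$;*
2. *$\psi/k_T$ is nondecreasing, and $\psi(0)\le\psi(x)\le\psi(0)k_r(x)$ for $x<r$;*
3. *if $r'=2r$, then $\rho((r/2,s))\le C_0(\chi_{2r}-\chi_{r/2})/\chi_r$, where $C_0$ depends only on $K$.*

**Proof.** Fix $\kappa\in(\alpha,1)$. Below, $N$ is large, and constants $C$ depend only on $K$, $\kappa$ and $r'/r$. By Potter's bounds and the positivity of $K$,
$$K(j)\ge K(i)/C\quad(j\le i),\qquad K(j)\le CK(i)(i/j)^{1+\kappa}\quad(j\le4i).\tag{8}$$

*Step 1: the boundary weight.* Write $M=M_N$ and $b=b_N$, and let $\mathcal Z$ be the normalizing constant of $P^b_{N,M}$. Define $H(d)=b(d)/\mathcal Z$ for $d\ge M$, and
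$$H(d)=\mathcal Z^{-1}w_d\sum_{d\le i<M\le j}Z(d,i)K(j-i)b(j)\qquad(1\le d<M).$$
Let $m<M$. The unscaled configuration meets $[0,m]$ exactly in $A$ with probability
$$\Pi(A)\,\phi_m(\max A),\qquad\text{where}\quad\phi_m(g)=\sum_{d>m}K(d-g)H(d).\tag{9}$$

Put $n=\lfloor rN\rfloor$, $n'=\lfloor r'N\rfloor\le3n$, $\ell=n'-n$ and $Z_*=\sum_{g\le n}Z(0,g)$. The probabilities (9) with $m=n$ sum to one. By the first bound in (8),
$$\sum_{d>n}K(d)H(d)\le C/Z_*.\tag{10}$$

*Step 2: choice of the cut.* Let $G=Z(0,\cdot)\mathbf 1_{(n/2,n']}$ and $\tilde H=H\mathbf 1_{(n,4n]}$. By (8) and (10),
$$\|\tilde H\|_1\le C/(K(n)Z_*).$$

We use the one-sided Hardy–Littlewood inequality. For finitely supported $F\ge0$ and $\lambda>0$, at most $\|F\|_1/\lambda$ integers $m$ satisfy $\sum_{m<d\le m+j}F(d)>\lambda j$ for some $j\ge1$. To see this, cover those integers greedily from the left by disjoint intervals $[m,m+j)$.

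Apply the inequality to $\tilde H$, and its mirror image to $G$. Each application excludes at most $\ell/3$ of the $\ell$ sites in $(n,n']$. So there is $m=m_N\in(n,n']$ such that, for all $j\ge1$,
$$\sum_{m-j<g\le m}G(g)\le\frac{3j\|G\|_1}{\ell},\qquad\sum_{m<d\le m+j}\tilde H(d)\le\frac{3j\|\tilde H\|_1}{\ell}.\tag{11}$$

*Step 3: no mass accumulates at the cut.* We use summation by parts in the following form. If $x_i\ge0$ and $\sum_{i\le j}x_i\le\lambda j$ for all $j$, and if $c_i\ge0$ is nonincreasing, then $\sum c_ix_i\le\lambda\sum c_i$.

Let $0\le g\le m$ and $q=m+1-g\in[1,4n]$. By (8) and (11), the terms $d\le4n$ contribute to $\phi_m(g)$ at most
$$CK(n)n^{1+\kappa}\,\frac{\|\tilde H\|_1}{\ell}\sum_{i\ge q}i^{-1-\kappa}\le\frac C{Z_*}\Big(\frac nq\Big)^\kappa .$$
For $d>4n$ we have $d-g\ge d/4$, so these terms contribute at most $C/Z_*$, by (8) and (10). Thus $\phi_m(g)\le CZ_*^{-1}(n/q)^\kappa$.

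Let $g_m$ be the last point of the configuration in $[0,m]$. Summing by parts again, and using $\kappa<1$, we get for all $j\ge1$
$$\operatorname{Prob}\big(g_m>\max(n/2,\,m-j)\big)=\sum_{m-j<g\le m}G(g)\phi_m(g)\le C\,\frac{\|G\|_1}{Z_*}\Big(\frac jn\Big)^{1-\kappa}.\tag{12}$$
The image of $\Lambda$ under $X\mapsto\max X$ has no atoms. So (7) gives
$$Z_*/a_N\to\chi_r>0,\qquad\|G\|_1/a_N\to\chi_{r'}-\chi_{r/2}.\tag{13}$$

*Step 4: passage to the limit.* By (10) and (13), the measures
$$\nu_N=a_N\sum_{d>m}K(d)H(d)\,\delta_{d/N}$$
on the compact interval $[r,\infty]$ have bounded mass. Pass to a subsequence on which $m/N\to s$ and $\nu_N\to\nu$ weakly. The measure $\nu$ is carried by $[s,T]$, because in the pinned case $H$ vanishes beyond $M$. Define
$$\psi(x)=\int_{[s,T]}k_y(x)\,\nu(dy),\qquad0\le x<s.$$
Property 2 holds for each $k_y$ with $y\in[s,T]$, and hence for $\psi$.

Fix $\varepsilon>0$. By the uniform convergence theorem,
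$$K(d-g)/K(d)=(1+o(1))\,k_{d/N}(g/N)$$
uniformly in $d>m$ and $g\le(s-\varepsilon)N$. Hence $a_N\phi_m(g)-\psi(g/N)\to0$ uniformly in $g\le(s-\varepsilon)N$.

By (7) and (9), the law of $X\cap[0,m/N]$ therefore converges vaguely on $\{\max X<s\}$ to $\psi(\max X)\Lambda(dX)$. By (12) and (13),
$$\lim_{\varepsilon\downarrow0}\limsup_N\operatorname{Prob}\big(g_m>(s-\varepsilon)N\big)=0.$$
So no mass is lost: $\rho$ is a probability measure, and property 1 holds. Property 3 follows from (12) with $j=4n$, from (13), and from the portmanteau theorem. ∎

**Proof of Theorem 4.** The interval $[0,\infty]$ and the space of laws on $\mathcal C$ are compact, and $T\mapsto Q_T$ is continuous. So $\Delta_N\to0$ follows from this claim:

> If, along a subsequence, $M_N/N\to T\in[0,\infty]$ and $P^{b_N}_{N,M_N}\to\mu$, with the pinned condition when $T<\infty$, then $\mu=Q_T$.

The case $T=0$ is trivial. Otherwise let $r\uparrow T$. Take $r'=(r+T)/2$ if $T<\infty$, and $r'=2r$ if $T=\infty$. For each $r$, Lemma 5 provides $s_r$, $\psi_r$ and $\rho_r$. Put $\mu_r=\int Q_x\,\rho_r(dx)$.

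*Case 1: $\int_0^Tk_T\zeta=\infty$.* This covers every finite $T$, since $\zeta(T)>0$. It also covers $T=\infty$ with $\chi=\infty$.

Since $\psi_r/k_T$ is nondecreasing, for fixed $S<T$ and $r>S$ we have
$$\rho_r([0,S])\le\frac{\int_0^Sk_T\zeta}{\int_0^{s_r}k_T\zeta}.$$
The right side tends to $0$ as $r\uparrow T$. So $\rho_r\to\delta_T$ on $[0,\infty]$, and $\mu_r\to Q_T$.

Comparing $X$ with $X\cap[0,m_N/N]$ and using property 1 gives
$$D(\mu,\mu_r)\le\int(\arctan T-\arctan x)\,\rho_r(dx)\longrightarrow0.$$
Hence $\mu=Q_T$.

*Case 2: $T=\infty$ and $\chi<\infty$.* By property 3, $\rho_r((r/2,s_r))\to0$. By property 2, on $[0,r/2]$ the function $\psi_r/\psi_r(0)$ lies between $1$ and $k_r\le2^{1+\alpha}$, and $k_r\to1$ pointwise.

Dominated convergence now gives $\psi_r(0)\chi\to1$, and $\rho_r\to\zeta(x)dx/\chi$ in total variation. Since $D(\mu,\mu_r)\le\pi/2-\arctan r$, we obtain $\mu=\Lambda/\chi$.

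This conclusion holds for every sequence with $M_N/N\to\infty$. By Case 1, $P_{N,jN}\to Q_j$ for each integer $j$. If $j_N\to\infty$ slowly enough, then $P_{N,j_NN}\to Q_\infty$. Applying the conclusion to this sequence gives $Q_\infty=\Lambda/\chi$. This proves the claim and the last assertion of the theorem. ∎

## 5. Proofs of Theorem 1(b) and Theorem 2

From now on $\Lambda=\int_0^\infty z(0,t)Q_t\,dt$. For $f\in C_c(\mathcal K)$,
$$\Lambda_N(f)=a_N^{-1}\sum_nZ(0,n)P_{N,n}(f).$$
By (F1)–(F3) and dominated convergence,
$$\Lambda_N\to\Lambda\quad\text{almost surely in the reference model.}\tag{14}$$

**Proof of Theorem 1(b).** If $\chi<\infty$, apply Theorem 4, using (14) and Theorem 1(a).

Suppose $\chi=\infty$. Since $\varphi_{t,\infty}$ is nondecreasing, for $S<t$ we have
$$Q_\infty(X\subset[0,S])\le\int_0^Sz(0,x)\varphi_{t,\infty}(x)\,dx\le\chi_S/\chi_t.$$
Let $t\to\infty$. ∎

The next proof uses the polynomial chaos method of [CSZ2]. Only second moments are needed, because Theorem 4 does not require tightness of the partition functions as processes.

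**Proposition 6.** *Let $K$ satisfy (1).*

*(i) Under the hypotheses of Theorem 2, $\Lambda_N\Rightarrow\Lambda$ in the vague topology.*

*(ii) For any $\alpha\in(0,1)$ and $w\equiv e^{h_N}$, $\Lambda_N$ converges vaguely to the measure $\Lambda$ with parameters $(\alpha,0,\hat h)$.*

**Proof.** By [Ka, Theorem 16.16], it suffices to treat $\Lambda_N(f)$ for each $f\in C_c(\mathcal K)$. Choose an integer $R$ such that $f$ is supported in $\{\max X\le R\}$.

*The expansion.* Put $\eta_n=(a_N/N)(w_n-1)$ and $u_N=(N/a_N)u$. Expanding the product of the weights gives
$$\Lambda_N(f)=\sum_{I\subset\{1,\dots,RN\}}c_N(I)\prod_{n\in I}\eta_n .$$
For $I=\{n_1<\dots<n_k\}$ and $n_0=0$, the coefficient is
$$c_N(I)=\prod_{i=1}^ku_N(n_i-n_{i-1})\cdot\frac1N\sum_{n=n_k}^{RN}u_N(n-n_k)\,\mathrm E\Big[f\Big(\frac{\tau\cap[0,n]}N\Big)\,\Big|\,I\cup\{n\}\subset\tau\Big].$$

On the simplex $0<t_1<\dots<t_k\le R$, define $g_{N,k}(t)=c_N(\{\lceil Nt_1\rceil,\dots,\lceil Nt_k\rceil\})$ if these integers are distinct, and $g_{N,k}(t)=0$ otherwise.

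Fix $\gamma\in(0,\alpha)$, with $\gamma>\frac12$ in case (i). By (F1) and Potter's bounds, $u_N(j)\le C(j/N)^{\gamma-1}$ for $1\le j\le RN$. Also $u_N(0)/N\to0$. Distinct values $\lceil Nt_{i-1}\rceil<\lceil Nt_i\rceil$ differ by at least $N(t_i-t_{i-1})/2$. Hence, with $t_0=0$,
$$|g_{N,k}(t)|\le C^{k+1}\prod_{i=1}^k(t_i-t_{i-1})^{\gamma-1}.\tag{15}$$

Under the conditioning in $c_N(I)$, the set $\tau\cap[0,n]$ is a union of independent bridges. By (F1), $g_{N,k}$ converges pointwise to
$$g_k(t)=\int_{t_k}^R\ \prod_{i=1}^{k+1}C_\alpha(t_i-t_{i-1})^{\alpha-1}\ \mathrm E f(B_1\cup\dots\cup B_{k+1})\,dt_{k+1},$$
where the $B_i$ are independent stable bridges on $[t_{i-1},t_i]$. The function $g_k$ depends only on $\alpha$ and $f$.

*Case (ii).* Here $N\eta_n\to\hat h$. By (15) and (3), $\Lambda_N(f)\to\sum_k\hat h^k\int g_k$. This limit is the same as for the reference model, so it equals $\Lambda(f)$ by (14).

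*Case (i).* By the normal convergence criterion for i.i.d. arrays [Ka, Lemma 15.13 and Theorem 5.15], condition (2) implies
$$N\mathbb P(|\eta_1|>\varepsilon)\to0\ \ (\varepsilon>0),\qquad N\mathbb E[\eta_1;|\eta_1|\le1]\to\hat h,\qquad N\mathbb E[\eta_1^2;|\eta_1|\le1]\to\hat\beta^2 .$$
Replace $\eta_n$ by $\eta_n\mathbf 1_{\{|\eta_n|\le1\}}$. This changes $\Lambda_N(f)$ only on an event of vanishing probability. By the same criterion, the block sums $\sum_{n/N\in J}\eta_n$ over disjoint intervals $J$ converge jointly to independent $\mathcal N(\hat h|J|,\hat\beta^2|J|)$ variables.

Let $e_N=\sqrt N\,\mathbb E\eta_1=O(N^{-1/2})$ and $\sigma_N=N\mathbb E\eta_1^2=O(1)$. As a quadratic form, the Gram matrix of $(1,\sqrt N\eta_1)$ is at most $\operatorname{diag}(1+e_N^2,1+\sigma_N)$. Take the $RN$-th tensor power and note that $(1+e_N^2)^{RN}$ is bounded. This gives, for arbitrary coefficients $c(I)$,
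$$\mathbb E\Big[\Big(\sum_Ic(I)\prod_{n\in I}\eta_n\Big)^2\Big]\le\sum_IC^{|I|+1}N^{-|I|}c(I)^2.\tag{16}$$

Now use (15), (16), and (3) with $\theta=2\gamma-1$. They show that the terms of degree above $k_0$ have a sum that is small in $L^2$ when $k_0$ is large, uniformly in $N$. Dominated convergence also gives $g_{N,k}\to g_k$ in $L^2$.

For $k\le k_0$, approximate $g_k$ in $L^2$ by a linear combination of indicators of boxes $J_1\times\dots\times J_k$, where $J_1<\dots<J_k$ are distinct cells of a fine partition of $(0,R]$. By (16), for every $\varepsilon>0$ there is then a fixed polynomial in finitely many block sums that is within $\varepsilon$ of $\Lambda_N(f)$ in $L^2$ for large $N$.

The reference model satisfies (2) and has the same kernels $g_k$. So one polynomial can be chosen to serve both models, and it has the same limit law in both. By (14), $\Lambda_N(f)\Rightarrow\Lambda(f)$. ∎

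**Proof of Theorem 2.** The measure $\Lambda_N$ is a measurable function of $w^{(N)}$, and $\Lambda$ is a measurable function of $W$. By Proposition 6(i) and the extended Skorokhod coupling [Ka, Corollary 6.12], we can realize all the $w^{(N)}$ and $W$ on one probability space so that $\Lambda_N\to\Lambda$ almost surely. By (F2), (F3) and Theorem 1(a), the other hypotheses of Theorem 4 hold almost surely with $\zeta=z(0,\cdot)$. Hence $\Delta_N\to0$ almost surely. ∎

## 6. Proof of Theorem 3

For a functional $F$ of $\tau$, put $Y_n[F]=\mathrm E\big[F\prod_{i\in\tau\cap[1,n]}v_i\big]$. We first recall two facts from the theory of directed polymers, with proofs.

**First, $Y_\infty>0$ almost surely and $Y_n\to Y_\infty$ in $L^1$** (compare [CY]). Changing finitely many $v_i$ changes $Y_n$ by a factor bounded away from $0$ and $\infty$. So $\{Y_\infty>0\}$ is a tail event, and it has probability one.

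Decomposing at the first renewal after $m$ and applying Fatou's lemma gives
$$\mathbb E[Y_\infty\mid v_1,\dots,v_m]\ge Y_m\,\mathbb EY_\infty.$$
Since $0<\mathbb EY_\infty\le1$, the martingale is uniformly integrable.

**Second, for $0\le F\le1$ and $m\le n$,**
$$\mathbb E\big|Y_n[F]-Y_m[F]\big|\le\mathbb E|Y_n-Y_m|.\tag{17}$$
This inequality is due to Lacoin [La3, Lemma 2.1]. Condition on $v_1,\dots,v_m$. Then $U=Y_n[F]-Y_m[F]$ and $U'=Y_n[1-F]-Y_m[1-F]$ are centred increasing functions of the remaining variables. We have $|U+U'|\ge|U|+\operatorname{sgn}(U)U'$. The last term has nonnegative mean by Harris's inequality, and (17) follows.

Let $\Lambda_N^0\to\Lambda$ be the homogeneous measures of Proposition 6(ii). We claim that, for every nonnegative $f\in C_c(\mathcal K)$,
$$\Lambda_N(f)\to Y_\infty\Lambda(f)\quad\text{in }L^1.\tag{18}$$

Suppose $f$ is supported in $\{\max X\le R\}$, with $R$ an integer. Put $n=2RN$, $A=\tau\cap[0,n]$, and
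$$F_N=\frac{f(A/N)\,e^{h_N(|A|-1)}}{a_N\,\overline K(n-\max A)},\qquad\text{where}\quad\overline K(j)=\sum_{i>j}K(i).$$
Then $\Lambda_N(f)=Y_n[F_N]$.

The denominator is at least $a_N\overline K(n)$, which has a positive limit. So Proposition 6(ii), applied to $f^2$ and $2\hat h$, gives $\sup_N\mathrm EF_N^2<\infty$. Truncating $F_N$ at level $B$ and using (17), we obtain
$$\mathbb E\big|Y_n[F_N]-Y_m[F_N]\big|\le B\,\mathbb E|Y_n-Y_m|+C/B.\tag{19}$$

Fix $m$, and let $\tau_0=0<\tau_1<\cdots$ be the points of $\tau$. Once $n\ge\tau_m$,
$$\mathrm E[F_N\mid\tau_1,\dots,\tau_m]=e^{mh_N}\int f\Big(\frac{\{\tau_0,\dots,\tau_m\}}N\cup\Big(\frac{\tau_m}N+X\Big)\Big)\Lambda^0_N(dX).$$
The argument of $f$ is within Hausdorff distance $\tau_m/N$ of $X$. So this conditional expectation tends to $\Lambda(f)$ pointwise. By the second moment bound, it also converges in $L^1(\mathrm P)$.

Since $\tau_1,\dots,\tau_m$ determine $\tau\cap[1,m]$, it follows that $Y_m[F_N]\to Y_m\Lambda(f)$ in $L^1(\mathbb P)$. In (19), let $N\to\infty$, then $m\to\infty$, then $B\to\infty$. This proves (18).

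Apply (18) to a countable convergence-determining family of functions $f$. Every subsequence then has a further subsequence along which $\Lambda_N\to Y_\infty\Lambda$ vaguely, almost surely. Theorem 4, with $\zeta=Y_\infty z(0,\cdot)$, gives $\Delta_N\to0$ almost surely along it. Hence $\Delta_N\to0$ in probability. ∎

## 7. Proof of Theorem 1(c)

This is a continuum analogue of Mourrat's theorem [Mo], with a different proof. We use the rare-stretch strategy of [GT], fractional moments as in [DGLT], and a good cut as in Lemma 5.

By [CTT, Section 2.5], $z=z_{\hat h}$ has a version, continuous in $(s,t,\hat h)$ for $s<t$, for which $\hat h\mapsto\log z_{\hat h}(s,t)$ is convex and strictly increasing. In particular $\chi=\infty$ almost surely for $\hat h>\hat h_c$.

For an interval $I$ and $R>0$, put
$$S(I)=\iint_{x<y,\ x,y\in I}z(x,y)\,dx\,dy,\qquad V_R=R^{-1-\alpha}S([0,R]).$$

**Step 1: negative $\hat h$.** For $\hat h<0$, the reference model has
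$$\mathbb E\Lambda_N(\mathcal K)=a_N^{-1}\sum_{k\ge0}e^{kh_N}\longrightarrow1/|\hat h|.$$
By (14) and Fatou's lemma, $\mathbb E\chi\le1/|\hat h|$. Hence $\hat h_c\ge0$. By translation invariance,
$$\mathbb EV_R\le R^{-\alpha}/|\hat h|\qquad(\hat h<0).\tag{20}$$

**Step 2: a tail bound below $\hat h_c$.** Fix $R,y>0$, and suppose that $q=\mathbb P(V_R>y)>0$. Let $I_j=[2jR,(2j+1)R]$. For $i<j$, identity (5) with $t=2jR$ gives
$$\int_{I_j}z(0,x)\,dx\ge\big(3(j-i)R\big)^{-1-\alpha}S(I_j)\int_{I_i}z(0,x)\,dx .$$

Iterate this along the indices $j\ge1$ for which $S(I_j)>yR^{1+\alpha}$. Their spacings are i.i.d. geometric with mean $1/q$. By the law of large numbers and Jensen's inequality, $\chi_t$ grows exponentially almost surely if $y>(3/q)^{1+\alpha}$. Therefore
$$\mathbb P(V_R>y)\le3y^{-1/(1+\alpha)}\qquad\text{for all }R,y>0\text{ and }\hat h<\hat h_c.\tag{21}$$
Since $V_1\to\infty$ as $\hat h\to\infty$, this forces $\hat h_c<\infty$. Since $1/(1+\alpha)>\frac12$, it also gives $\sup_R\mathbb EV_R^{1/2}<\infty$ for $\hat h<\hat h_c$.

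**Step 3: interpolation.** Fix $\hat h<\hat h_c$. Write $\hat h=\theta h_0+(1-\theta)h_1$ with $h_0<0$, $h_1<\hat h_c$ and $\theta\in(0,1)$. Log-convexity and Hölder's inequality give $V_R(\hat h)\le V_R(h_0)^\theta V_R(h_1)^{1-\theta}$. By Hölder's inequality again, together with (20) and (21),
$$\mathbb EV_R(\hat h)^{1/2}\le CR^{-\alpha\theta/2}.\tag{22}$$

**Step 4: a good cut.** Let
$$G(x)=z(0,x)\mathbf 1_{(0,2R]}(x),\qquad H(y)=\mathbf 1_{[R,3R]}(y)\int_y^{3R}z(y,t)\,dt .$$
Then $\|G\|_1=\chi_{2R}$ and $\|H\|_1=S([R,3R])$. For $m\in(R,2R)$ define
$$G^*(m)=\sup_{\ell>0}\frac1\ell\int_{m-\ell}^mG,\qquad H^*(m)=\sup_{\ell>0}\frac1\ell\int_m^{m+\ell}H .$$
These two variables are independent, since they depend on the increments of $W$ before and after $m$ respectively.

By (5) and the integral form of the summation by parts in Lemma 5,
$$\chi_{3R}=\chi_m+\int_0^m\!\!\int_m^{3R}\frac{G(x)H(y)}{(y-x)^{1+\alpha}}\,dy\,dx\le\chi_{2R}+CR^{1-\alpha}G^*(m)H^*(m).\tag{23}$$

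The maximal inequality $\operatorname{Leb}\{G^*>\lambda\}\le\|G\|_1/\lambda$ implies
$$\frac1R\int_R^{2R}G^*(m)^{1/2}\,dm\le2\big(\|G\|_1/R\big)^{1/2},$$
and the same holds for $H$. Take expectations and apply Markov's inequality in $m$. We find a deterministic $m\in(R,2R)$ such that
$$\mathbb EG^*(m)^{1/2}\le6\,\mathbb E(\|G\|_1/R)^{1/2},\qquad\mathbb EH^*(m)^{1/2}\le6\,\mathbb E(\|H\|_1/R)^{1/2}.$$

Take square roots and expectations in (23). Independence and (22) give
$$\mathbb E\chi_{3R}^{1/2}\le\big(1+C\,\mathbb EV_{2R}^{1/2}\big)\,\mathbb E\chi_{2R}^{1/2}\le\big(1+CR^{-\alpha\theta/2}\big)\,\mathbb E\chi_{2R}^{1/2}.$$
The reference model has $\mathbb E\Lambda_N=\Lambda_N^0$, so $\mathbb E\chi_2<\infty$ by (14), Proposition 6(ii) and Fatou's lemma. Iterating over $R=(3/2)^j$, $j\ge0$, gives $\mathbb E\chi^{1/2}<\infty$. Hence $\chi<\infty$ almost surely. ∎
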